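# Every Cantor system lifts to the Fraïssé fence and to the Lelek fence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Činč, Darji and Vejnar gave a sufficient condition for lifting a map of the Cantor set to a fence, and verified it for several classes of homeomorphisms. We prove that no condition on the dynamics is needed: every continuous map, every homeomorphism and every countable group action on the Cantor set lifts to both the Fraïssé fence and the Lelek fence. We determine exactly which maps have fibrewise bijective lifts, and exactly which actions of locally compact σ-compact groups lift. A single lift to the Lelek fence preserves transitivity, chaos, weak mixing and mixing of every order. For minimal systems, the lift to the Fraïssé fence can be chosen to have the same invariant measures.

## 1. Introduction

Throughout, $X$ is the Cantor set and $I=[0,1]$. A *fence* is a compact set $F\subset X\times I$ all of whose fibres $F_x=\{t:(x,t)\in F\}$ are nonempty intervals, possibly degenerate. We use the following definitions from [CDV, §2].

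- $F$ is a *Scissorhand fence* if $F_x$ is nondegenerate for a dense set of $x$ and the points $(x,\max F_x)$ are dense in $F$.
- $F$ is a *Lelek fence* if it is a Scissorhand fence and $\min F_x=0$ for all $x$. Collapsing $X\times\{0\}$ to a point gives the *Lelek fan*.
- $F$ is a *Fraïssé fence* if, for every $x$ and every compact interval $J\subset F_x$ (possibly degenerate), there are points $y_n\to x$, $y_n\ne x$, whose fibres are nondegenerate and converge to $J$ in the Hausdorff metric.

The Lelek fence, the Lelek fan and the Fraïssé fence are each unique up to homeomorphism; see [BC, BO, Ch] and [CDV, §§1–2].

Let $\pi:F\to X$ be the projection. A *lift* of $h:X\to X$ is a continuous map $T:F\to F$ with $\pi T=h\pi$. It is *fibrewise bijective* if it maps the fibre over each $x$ bijectively onto the fibre over $hx$. A lift of an action is a continuous action on $F$ that makes $\pi$ equivariant. As in [CDV], the position of $F$ in $X\times I$ may depend on the dynamics.

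### Previous results

The main theorem of Činč, Darji and Vejnar [CDV, Theorem 5.4; see also Theorem 8.1] is conditional. It produces a lift from an inverse sequence of graphs labelled by intervals, provided that the labels satisfy a summability condition, Condition Γ. They construct such data in the following cases.

- For both fences: isometries with nowhere dense orbits (Theorems 6.4 and 6.5).
- For the Fraïssé fence: odometers (Theorem 8.3). These gave the first minimal homeomorphisms of that space. They have zero entropy and are not weakly mixing.
- For the Lelek fence: transitive homeomorphisms. Three separate constructions preserve transitivity, chaos and mixing (Theorems 7.1, 7.2 and 7.5). The third assumes that mixing is witnessed by nowhere dense compact *invariant* sets, which excludes every minimal system.

Deeley, Putnam and Strung [DPS] showed that every minimal Cantor homeomorphism has a minimal extension, with the same invariant measures, whose fibres are points or intervals. Their theorem does not prescribe the homeomorphism type of the extension. The extensions in [BDHSS] live on a prescribed space, which can be the Fraïssé fence, but are not invertible in general. Particular transitive, weakly mixing and mixing homeomorphisms of the Lelek fan appear in [BEK, Op, BEKMN].

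### New results

**Theorem A.** *Let $h:X\to X$ be continuous, and fix a type of fence, Fraïssé or Lelek.*

1. *The map $h$ has a lift $T$ to a fence of this type which is affine and strictly increasing on each fibre, is surjective if $h$ is, and has the same topological entropy as $h$.*
2. *The following are equivalent:*
   - *(a) no iterate of $h$ is constant on a nonempty open set;*
   - *(b) the lift in part 1 can be chosen fibrewise bijective;*
   - *(c) $h$ has a fibrewise bijective lift to some Scissorhand fence.*

*In particular, every homeomorphism of $X$ lifts to a homeomorphism of the Fraïssé fence and to a homeomorphism of the Lelek fence.*

**Theorem B.** *Let a locally compact σ-compact group act continuously on $X$. If no orbit is open, the action lifts to the Fraïssé fence and to the Lelek fence. If some orbit is open, it lifts to no Scissorhand fence. In particular, every action of a countable group lifts to both fences.*

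Both theorems use a result about arbitrary σ-compact equivalence relations with meager classes, Theorem 5 below.

By a *system* we mean either an action of a countably infinite group $G$ on $X$ by homeomorphisms, or the action of $G=\mathbb N=\{0,1,\dots\}$ generated by a continuous map satisfying (a). Every transitive map satisfies (a). Indeed, a dense orbit visits each nonempty open set $U$ twice, so it would be finite if an iterate were constant on $U$.

For subsets $U_i$ of the space being acted on, put
$$H(U_1,\dots,U_k)=\Big\{(g_1,\dots,g_k)\in G^k:\ \bigcap_i g_i^{-1}U_i\neq\emptyset\Big\}.$$
In the next two definitions, $U_i$ and $V_i$ range over nonempty open sets.

- An action is *$k$-transitive* if for all $U_1,V_1,\dots,U_k,V_k$ some $g$ satisfies $gU_i\cap V_i\ne\emptyset$ for all $i$. The cases $k=1,2$ are transitivity and weak mixing.
- For $k\ge2$, an action is *$k$-mixing* if for all $U_1,\dots,U_k$ there is a finite set $S$ such that $H(U_1,\dots,U_k)$ contains every tuple with $g_ig_j^{-1}\notin S$ for all $i\neq j$. For $G=\mathbb N$, read $g_ig_j^{-1}$ as $g_i-g_j\in\mathbb Z$. The case $k=2$ is topological mixing.

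For a group action, a *periodic* point is a point with finite orbit. All measures are Borel probability measures.

**Theorem C.** *Consider a system, countably many points $z_j$ with dense orbits, and countably many invariant measures $\mu_j$. Either list may be empty. There is a fibrewise bijective lift to a Lelek fence $L$ with all of the following properties, where $\varphi(x)=\max L_x$ and $\sigma(x)=(x,\varphi(x))$.*

1. *For every $k$, the lift is $k$-transitive if and only if the system is, and $k$-mixing if and only if the system is. It has dense periodic points if and only if the system does.*
2. *For each $j$, $\varphi(z_j)>0$ and $\sigma(z_j)$ has a dense orbit. If the system is minimal, then every endpoint $\sigma(x)$ with $\varphi(x)>0$ has a dense orbit.*
3. *For each $j$, $\varphi>0$ holds $\mu_j$-almost everywhere. The measure $\sigma_*\mu_j$ is invariant, and it has full support if $\mu_j$ does.*

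In particular, the additional hypothesis in the mixing theorem of [CDV] can be deleted.

**Theorem D.** *Every system has a fibrewise bijective lift to the Fraïssé fence which is minimal, is $k$-transitive, is $k$-mixing, or has dense periodic points, exactly when the system has the same property.*

*If the points with infinite orbit are dense, the lift can be chosen so that almost every fibre is a point, for every invariant measure. Then $\pi_*$ is an affine homeomorphism between the sets of invariant measures, and $\pi$ is a measure-theoretic isomorphism for each invariant measure.*

Combining these theorems with known results on the Cantor set gives the following.

**Corollary E.**

1. *Every countably infinite group acts freely and minimally on the Fraïssé fence.*
2. *Every nonempty metrizable Choquet simplex is the simplex of invariant measures of a minimal homeomorphism of the Fraïssé fence.*
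3. *Every ergodic automorphism of a nonatomic standard probability space has a minimal, uniquely ergodic, topologically mixing model on the Fraïssé fence.*
4. *Every such automorphism is realized by a fully supported measure of maximal entropy for a topologically mixing homeomorphism of the Lelek fan under which every endpoint has a dense forward orbit.*

*Every topological entropy in $[0,\infty]$ occurs in parts 3 and 4.*

From [CDV] we take the idea of shrinking intervals slowly along orbits, so that affine fibre maps converge. There the shrinking is organized along towers or cycles. Here we make one local modification at a time, using a slowly varying bump function that needs neither recurrence nor amenability. We also keep the fibres fixed over compact sets that need not be invariant, and this is what removes the hypothesis on mixing.

## 2. Building fences

The first lemma is contained in [CDV, Proposition 2.7].

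**Lemma 1.** *A Scissorhand fence has both degenerate and nondegenerate fibres over every nonempty open subset of $X$.*

*Proof.* Nondegenerate fibres exist by definition. For $r>0$, the set $\{x:\operatorname{diam}F_x<r\}$ is open because $F$ is compact. It is also dense. Indeed, given $x$, choose $(y_n,\max F_{y_n})\to(x,\min F_x)$. Compactness gives $\liminf\min F_{y_n}\geq\min F_x$, so $\operatorname{diam}F_{y_n}\to0$. Now apply Baire's theorem. ∎

Let $\mathrm{Aff}$ be the group of maps $t\mapsto at+b$ with $a>0$. We give the space of all affine maps of $\mathbb R$ the norm $\|A\|=\max_{t\in I}|A(t)|$.

For the Fraïssé type, put $\Sigma=\{A\in\mathrm{Aff}:A(I)\subset I\}$. For the Lelek type, require also $A(0)=0$. In both cases $\Sigma$ is convex, bounded, closed under composition, and contains the identity. Fix finite sets $\Delta_n\subset\Sigma$ such that every element of $\overline\Sigma$ is within $1/n$ of $\Delta_n$.

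A *frame* is a locally constant map $B:X\to\Sigma$. Put
$$F(B)=\{(x,t):t\in B(x)(I)\},\qquad \delta B(y,x)=B(y)B(x)^{-1}.$$
For $A\in\Sigma$ and $s\in I$, let $A_s=(1-s)\,\mathrm{id}+sA$. For locally constant $f:X\to I$, define the frame
$$B^{A,f}(x)=B(x)A_{f(x)}.$$
Then $F(B^{A,f})\subset F(B)$, and $B^{A,f}=B$ wherever $f=0$.

**Lemma 2.** *Given $B$, $A$ and $\eta>0$, there is an integer $N\ge1$ such that, for all $f,x,y$,*
$$|f(y)-f(x)|\le 1/N\quad\Longrightarrow\quad\|\delta B^{A,f}(y,x)-\delta B(y,x)\|\le\eta .$$

*Proof.* The frame $B$ has finitely many values. For any two values $\beta,\beta'$, the map $(s,s')\mapsto\beta A_sA_{s'}^{-1}\beta'^{-1}$ is uniformly continuous on $I^2$ and equals $\beta\beta'^{-1}$ on the diagonal. ∎

**The scheme.** Both of our constructions maintain a frame $B$ and a compact *protected set* $P$. Initially $B\equiv\mathrm{id}$ and $P=\emptyset$.

A *move* replaces $B$ by some $B^{A,f}$ with $f=0$ on $P$, and may then enlarge $P$. Thus the value of $B$ at a protected point never changes again. The move *solves* $(U,A)$ if $f(y)=1$ for some $y\in U$ and this point $y$ is added to $P$.

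Let $B_n$ be the frame at the start of stage $n\ge1$. The stage has three steps.

1. Choose a clopen partition $\mathcal P_n$ of mesh at most $1/n$ on whose cells $B_n$ is constant. Enlarge $P$ so that it meets every cell.
2. For each $(U,A)\in\mathcal P_n\times\Delta_n$ in turn, make a move solving $(U',A)$, where $U'=\{x\in U:B(x)=B_n(U)\}$. The set $U'$ is clopen, and it is nonempty by step 1.
3. Optionally, make one further move.

**Lemma 3.** *For any run of the scheme, $F=\bigcap_nF(B_n)$ is a fence of the chosen type.*

*Proof.* The set $F$ is compact, and its fibres are decreasing intersections of compact intervals. By step 2, for each $(U,A)\in\mathcal P_n\times\Delta_n$ some $y\in U$ has the nondegenerate fibre $F_y=B_n(U)A(I)$.

Let $J\subset F_x$ be a compact interval, containing $0$ in the Lelek case. Let $U_n\in\mathcal P_n$ contain $x$. Then $J=B_n(U_n)A'(I)$ for some $A'\in\overline\Sigma$. Approximate $A'$ by an element of $\Delta_n$. Since $B_n(U_n)$ has slope at most $1$, we obtain $y_n\in U_n$ whose fibre is nondegenerate and within Hausdorff distance $1/n$ of $J$. Also $y_n\to x$. This proves the Lelek case.

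In the Fraïssé case we also need $y_n\neq x$. This is automatic for large $n$ unless $J=F_x$ is nondegenerate. That remaining case follows by approximating $J$ by proper subintervals. ∎

## 3. A lifting theorem for equivalence relations

For a symmetric relation $R$ on $X$, write $R[C]=\{y:(y,x)\in R\text{ for some }x\in C\}$. Let $R^i[C]$ denote the $i$-th iterate of this operation.

**Lemma 4.** *Let $R\subset X^2$ be compact, symmetric and reflexive. Let $C$ be compact, let $N\geq1$, and let $O\supset R^N[C]$ be open. There is a locally constant $f:X\to I$ with $f=1$ on $C$, $f=0$ off $O$, and $|f(y)-f(x)|\le1/N$ for all $(y,x)\in R$.*

*Proof.* All the sets $R^i[C]$ are compact. Choose a clopen $V_N$ with $R^N[C]\subset V_N\subset O$. Given a clopen $V_i\supset R^i[C]$ with $i\ge1$, the set
$$\{x:R[\{x\}]\subset V_i\}=X\setminus R[X\setminus V_i]$$
is open and contains $R^{i-1}[C]$. Choose a clopen $V_{i-1}$ between these two sets.

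We obtain $C\subset V_0\subset\dots\subset V_N\subset O$ with $R[V_{i-1}]\subset V_i$. Put $f=\frac1N\sum_{i=0}^{N-1}1_{V_i}$. If $(y,x)\in R$ and $x\in V_{i-1}$, then $y\in V_i$. Hence $f(y)\ge f(x)-1/N$, and symmetry gives the other inequality. ∎

Now let $E$ be an equivalence relation on $X$ with meager classes. Assume that $E$ is the increasing union of compact, symmetric, reflexive relations $E_m$, $m\ge1$.

Write $[K]$ for the $E$-saturation of $K$. It is σ-compact when $K$ is compact. Call a compact set $K$ *small* if $[K]$ is meager. Finite sets are small, and so are finite unions of small sets.

**Theorem 5.** *Fix a type of fence. For each clopen partition $\mathcal P$, let a small set $K_{\mathcal P}$ and an integer $m_{\mathcal P}\geq1$ be given. There are a run of the scheme, with resulting fence $F$, and a map $c:E\to\mathrm{Aff}$ with the following properties.*

- *(i) The map $c$ is continuous on each $E_m$. For equivalent $x,y,z$, we have $c(z,y)c(y,x)=c(z,x)$ and $c(y,x)(F_x)=F_y$.*
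- *(ii) $F_x=B_n(x)(I)$ for all $x\in K_{\mathcal P_n}$.*
- *(iii) $\|c-\delta B_n\|\le2^{1-n}$ on $E_{m_{\mathcal P_n}}$.*

*Suppose in addition that all $K_{\mathcal P}$ are empty. Let $\mathcal M$ be a weak-star compact set of measures, and suppose that the set $X_0$ of points whose class is null for every $\mu\in\mathcal M$ is comeager. Then we can also arrange:*

- *(iv) for every $\mu\in\mathcal M$, the fibre $F_x$ is a point for $\mu$-almost every $x$.*

*Proof.* If (iv) is not requested, put $X_0=X$. The protected set will always be small. If (iv) is requested, it will always be a finite subset of $X_0$.

*Step 1 of stage $n$.* After choosing $\mathcal P_n$, add to $P$ the set $K_{\mathcal P_n}$ and one point of $X_0$ from each cell. This ensures (ii). Put
$$R_n=E_{\max(n,\,m_{\mathcal P_1},\dots,\,m_{\mathcal P_n})},\qquad \eta_n=\frac{2^{-n}}{|\mathcal P_n||\Delta_n|+1}.$$

*Step 2.* To solve $(U',A)$, take $N$ from Lemma 2 for the current frame, $A$ and $\eta_n$. By Baire's theorem, there is a point $y\in(U'\cap X_0)\setminus[P]$. The set $R_n^N[\{y\}]$ lies in the class of $y$, so it misses $P$. Apply Lemma 4 with $R=R_n$, $C=\{y\}$ and $O=X\setminus P$. Replace $B$ by $B^{A,f}$ and add $y$ to $P$. This changes $\delta B$ by at most $\eta_n$ on $R_n$.

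*Step 3, used only for (iv).* Let $A(t)=t/2$, and take $N$ from Lemma 2 for the current frame, $A$ and $\eta_n$. The compact set $R_n^N[P]$ is null for every $\mu\in\mathcal M$. Write it as a decreasing intersection of clopen sets. Their measures are continuous functions of $\mu$ that decrease to $0$. By Dini's theorem, one of these clopen sets, $O_n$, satisfies $\mu(O_n)\le2^{-n}$ for all $\mu\in\mathcal M$.

Apply Lemma 4 with $R=R_n$, $C=P$ and $O=O_n$, and replace $B$ by $B^{A,1-f}$. This is a move, and it changes $\delta B$ by at most $\eta_n$ on $R_n$. It halves the interval over every $x\notin O_n$. The Borel–Cantelli lemma therefore gives (iv).

*The limit.* We have $\|\delta B_{n+1}-\delta B_n\|\le2^{-n}$ on $R_n$, and the relations $R_n$ increase to $E$. Thus $\delta B_n$ converges uniformly on each $E_m$. The limit $c$ takes values in the affine maps, is continuous on each $E_m$, and satisfies (iii).

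The identities $\delta B_n(z,y)\delta B_n(y,x)=\delta B_n(z,x)$ and $\delta B_n(x,x)=\mathrm{id}$ pass to the limit. In particular, $c(y,x)$ is invertible, with inverse $c(x,y)$. Its slope is a limit of positive numbers, so $c(y,x)\in\mathrm{Aff}$.

If $t\in F_x$ and $n\geq k$, then $\delta B_n(y,x)(t)\in B_n(y)(I)\subset B_k(y)(I)$. Letting $n\to\infty$ and intersecting over $k$ gives $c(y,x)(F_x)\subset F_y$. Exchanging $x$ and $y$ gives equality. ∎

When no data are specified below, we take $K_{\mathcal P}=\emptyset$ and $m_{\mathcal P}=1$.

## 4. Existence of lifts

### Proof of Theorem B

Choose increasing compact symmetric neighbourhoods $S_m$ of the identity whose interiors cover the group $G$. The orbit relation is the union of the compact relations
$$E_m=\{(gx,x):g\in S_m,\ x\in X\}.$$
If an orbit $Gx$ is nonmeager, then some $S_mx$ has interior, and translating shows that $Gx$ is open. So Theorem 5 applies when no orbit is open. Define
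$$g(x,t)=\big(gx,\ c(gx,x)(t)\big).\tag{1}$$
By (i), this is an action on $F$. It is continuous on each $S_m\times F$, hence on $G\times F$.

Conversely, a lifted group action is fibrewise bijective. So the fibres over one orbit are either all degenerate or all nondegenerate. By Lemma 1, no orbit is open. ∎

### Entropy

Every lift $T$ of $h$ that is monotone on fibres has the same entropy as $h$. The argument is that of [CDV, Proposition 3.2]. Bowen's inequality [Bo, Theorem 17] gives
$$\operatorname{ent}(h)\le\operatorname{ent}(T)\le\operatorname{ent}(h)+\sup_x\operatorname{ent}(T,\pi^{-1}x).$$
Let $t_1<\dots<t_r$ be $(n,\varepsilon)$-separated points in one fibre. Each consecutive pair is $\varepsilon$-apart at some time less than $n$. By monotonicity, at most $1/\varepsilon$ consecutive pairs are $\varepsilon$-apart at any one time. Hence $r\le1+n/\varepsilon$, and the supremum above is $0$.

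### Proof of Theorem A(2)

Assume (a), and put
$$E_m=\{(y,x):h^iy=h^jx\text{ for some }0\le i,j\le m\}.$$
These relations are compact, symmetric and reflexive, and their union is an equivalence relation. The class of $x$ is $\bigcup_{i,j}h^{-i}\{h^jx\}$, which is meager by (a).

Theorem 5 gives the fibrewise bijective lift $T(x,t)=(hx,c(hx,x)(t))$. It is surjective if $h$ is, and a homeomorphism if $h$ is. This proves (b).

Clearly (b) implies (c). Finally, assume (c), and suppose that $h^n$ is constant on a nonempty open set $U$. Then all fibres over $U$ are in bijection with a single fibre, contrary to Lemma 1. ∎

### Proof of Theorem A(1)

When (a) fails, some fibres must be mapped properly into others. We allow this only over sets whose images are nowhere dense.

Call a compact set $C$ *negligible* if $h^i(C)$ is nowhere dense for every $i\ge0$. Finite sets are negligible. So are finite unions and compact subsets of negligible sets.

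**Lemma 6.** *Let $P$ be negligible, let $U$ be nonempty and open, and let $N\ge1$. There are a point $y\in U$, a clopen set $W$ with $h(W)$ negligible, and a locally constant $f:X\to I$ such that*
$$f(y)=1,\qquad f=0\text{ on }P\cup h(W),\qquad |f(hx)-f(x)|\le1/N\ \text{ for }x\notin W.$$

*Proof.* Suppose first that the forward orbit of some $y\in U$ misses $\bigcup_{i\geq0}h^i(P)$. Choose a clopen $V$ that contains $y,\dots,h^{N-1}y$ and misses $\bigcup_{i<N}h^i(P)$. Then $W=\emptyset$ and $f=\frac1N\sum_{i<N}1_V\circ h^i$ have the required properties.

Otherwise, the closed sets $h^{-m}(h^iP)$ cover $U$. By Baire's theorem, some nonempty clopen $U_0\subset U$ satisfies $h^m(U_0)\subset h^i(P)$ for some $m,i$. Thus $h^l(U_0)$ is nowhere dense for all $l\ge m$.

Let $j\ge0$ be the largest integer for which $h^j(U_0)$ has interior. Then $C=h^{j+1}(U_0)$ is negligible. Choose a nonempty clopen $W\subset h^j(U_0)$ that misses the closed nowhere dense set $\bigcup_{l\le j+N}h^l(P\cup C)$. Note that $h(W)\subset C$.

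Let $\tau(x)=\min\{l\ge0:h^lx\in W\}$, with $\min\emptyset=\infty$. Put
$$f(x)=\max\Big\{0,\ \min\Big\{1,\ \frac{j+N-\tau(x)}N\Big\}\Big\}.$$
This function depends only on $\min(\tau,j+N)$, so it is locally constant. It vanishes on $P\cup C$, where $\tau>j+N$. It equals $1$ at any $y\in U_0$ with $h^jy\in W$, and such a point exists. For $x\notin W$ we have $\tau(x)=\tau(hx)+1$, which gives the last inequality. ∎

We now run the scheme while also maintaining a clopen set $Q$ and a locally constant map $c:X\to\mathrm{Aff}$. We require:

- $P$ is negligible and $h(Q)\subset P$;
- $c(x)=\delta B(hx,x)$ for $x\notin Q$;
- $c(x)B(x)(I)\subset B(hx)(I)$ for all $x$.

Initially $Q=\emptyset$ and $c\equiv\mathrm{id}$. In step 1 of each stage we add only finitely many points to $P$, and we omit step 3.

To solve $(U',A)$ with error at most $\eta$, take $N$ from Lemma 2, and then take $y,W,f$ from Lemma 6. Set
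$$B'=B^{A,f},\qquad P'=P\cup h(W)\cup\{y\},\qquad Q'=Q\cup W.$$
Put $c'(x)=c(x)$ for $x\in Q'$, and $c'(x)=\delta B'(hx,x)$ otherwise. Lemma 2 gives $\|c'(x)-c(x)\|\le\eta$ for all $x$.

The first two requirements clearly persist, and so does the third off $Q'$. For $x\in Q'$ we have $f(hx)=0$, and therefore
$$c'(x)B'(x)(I)\subset c(x)B(x)(I)\subset B(hx)(I)=B'(hx)(I).$$

Choose the errors in stage $n$ to have sum at most $2^{-n-2}$. Let $c_n,Q_n$ be the data at the start of that stage. The maps $T_n(x,t)=(hx,c_n(x)(t))$ converge uniformly on $X\times I$ to a continuous map
$$T(x,t)=(hx,c_\infty(x)(t)).$$
Since $\|c_\infty(x)-\mathrm{id}\|\le1/4$, each $c_\infty(x)$ has slope at least $1/2$. Since $T_n(F(B_n))\subset F(B_n)$ for all $n$, we have $T(F)\subset F$. By Lemma 3, $F$ has the chosen type. Equality of entropies was proved above.

Suppose now that $h$ is onto. The compact set $h(X\setminus Q_n)$ contains the dense set $X\setminus h(Q_n)$, so it equals $X$. The second requirement then gives $T_n(F(B_n))=F(B_n)$. Given $w\in F$, choose $w_n\in F(B_n)$ with $T_nw_n=w$. Any limit point of $(w_n)$ lies in $F$ and is mapped to $w$ by $T$. ∎

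**Remark.** The lifts in Theorem A have the form $T(x,t)=(hx,\gamma(x)(t))$, with $\gamma:X\to\mathrm{Aff}$ continuous. Given a compatible metric $d$ on $X$, both $h$ and $\gamma$ are Lipschitz for the compatible metric
$$d'(x,y)=\sum_{n\ge0}2^{-n}\big(d(h^nx,h^ny)+\|\gamma(h^nx)-\gamma(h^ny)\|\big).$$
So $T$ is Lipschitz for the corresponding maximum metric on $X\times I$. If $h$ is a homeomorphism, summing over $n\in\mathbb Z$ with weights $2^{-|n|}$ makes $T$ bi-Lipschitz. We make no such claim for a metric prescribed in advance.

## 5. Dynamics on the Lelek fence

Fix a system, and let $E=\bigcup E_m$ be the relation attached to it in Section 4. All lifts from now on come from Theorem 5 and formula (1).

If $gx=g'x$, then $g(x,t)=g'(x,t)$. So every point over a periodic point is periodic. Minimality, $k$-transitivity, $k$-mixing and density of periodic points all pass to factors. We therefore only have to prove that they pass to the lift.

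We shall use the following observation. If $D\subset X$ is dense, then every compact set $K$ disjoint from $[D]$ is small. Indeed, $[K]$ is σ-compact and misses $D$.

The next lemma shows that mixing is always witnessed on a small set.

**Lemma 7.** *Suppose that the system is $k$-mixing, and let $\mathcal P$ be a clopen partition. There is a small set $K$ such that*
$$H(K\cap U_1,\dots,K\cap U_k)=H(U_1,\dots,U_k)\qquad\text{for all }U_1,\dots,U_k\in\mathcal P.$$

*Proof.* The defining property of $k$-mixing also holds for $l$ open sets whenever $1\le l\le k$. To see this, take the other sets to be $X$ and use that $G$ is infinite.

*Claim.* Let $V_1,\dots,V_k$ be clopen, let $C$ be small, and let $O_r$ be clopen sets decreasing to $C$. Then, for all large $r$,
$$H(V_1\setminus O_r,\dots,V_k\setminus O_r)=H(V_1,\dots,V_k).$$

The left side increases with $r$ and is contained in the right side. If the claim fails, then for every $r$ there is a tuple $(g_1^r,\dots,g_k^r)$ in the right side but not in the left. Pass to a subsequence of indices $r$ along which each $g_i^r(g_j^r)^{-1}$ is either constant or eventually leaves every finite set.

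Constancy is an equivalence relation on $\{1,\dots,k\}$; call its classes *blocks*. Choose an index $\lambda(b)$ in each block $b$. If $G=\mathbb N$, choose it to minimize $g_i^r$ over the block. Then
$$g_i^r=a_i\,g^r_{\lambda(b)}\qquad(i\in b),$$
with $a_i\in G$ independent of $r$.

The open set $\bigcap_{i\in b}a_i^{-1}V_i$ is nonempty, because our tuples lie in $H(V_1,\dots,V_k)$. Choose a point $w_b$ in it outside the meager set $[C]$. Then $a_iw_b\notin C$ for $i\in b$. Hence, for some fixed $s$, all the open sets
$$W_b=\bigcap_{i\in b}a_i^{-1}(V_i\setminus O_s)$$
are nonempty.

Apply mixing to the sets $W_b$. For large $r\geq s$ in the subsequence, there is a point $x$ with $g^r_{\lambda(b)}x\in W_b$ for every block $b$. Then $g_i^rx\in V_i\setminus O_s\subset V_i\setminus O_r$ for all $i$. This contradicts the choice of the tuple and proves the claim.

Now take a countable dense set $D$ and write $[D]=\bigcup_{j\geq1}C_j$ with each $C_j$ compact. The sets $C_j$ are small, since $[D]$ is meager. Applying the claim repeatedly, we obtain clopen sets $X=Y_0\supset Y_1\supset\cdots$ with $Y_j\cap C_j=\emptyset$ and
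$$H(Y_j\cap U_1,\dots,Y_j\cap U_k)=H(U_1,\dots,U_k)$$
for each of the finitely many tuples of cells.

The set $K=\bigcap_jY_j$ misses $[D]$, so it is small. If $(g_i)\in H(U_1,\dots,U_k)$, the compact sets $\bigcap_ig_i^{-1}(Y_j\cap U_i)$ are nonempty and decrease with $j$. Their intersection $\bigcap_ig_i^{-1}(K\cap U_i)$ is therefore nonempty. ∎

### Proof of Theorem C

For a clopen partition $\mathcal P$ with $q$ cells, let $K_{\mathcal P}$ be the union of the following finitely many small sets.

- (K1) For each $k\le q$ such that the system is $k$-transitive, and all cells $U_1,V_1,\dots,U_k,V_k$, choose $g$ and $x_i\in U_i$ with $gx_i\in V_i$. Include the points $x_i$ and $gx_i$.
- (K2) For each $k\le q$ such that the system is $k$-mixing, include the set given by Lemma 7.
- (K3) If periodic points are dense, include one from each cell.
- (K4) For each $j\le q$, include a point of the orbit of $z_j$ from each cell.
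- (K5) For each $j\le q$ and each cell $U$, include a small subset of $U$ of $\mu_j$-measure at least $(1-1/q)\mu_j(U)$.

The sets in (K5) exist. Only countably many classes have positive $\mu_j$-measure, and their union is meager. So there is a countable dense set $D$ with $\mu_j([D])=0$. Now apply inner regularity to $U\setminus[D]$.

If the system is minimal, then for each cell $U$ finitely many sets $g^{-1}U$ cover $X$. In this case choose $m_{\mathcal P}$ so that, for every $x$ and every cell $U$, some $g$ satisfies $gx\in U$ and $(gx,x)\in E_{m_{\mathcal P}}$. Otherwise put $m_{\mathcal P}=1$.

Apply Theorem 5 with the Lelek type, and call the resulting fence $L$. Put $K_n=K_{\mathcal P_n}$ and $\varphi_n(x)=B_n(x)(1)$. Then $|\mathcal P_n|\to\infty$ and $\varphi_n\downarrow\varphi$. By (ii), we have $\varphi=\varphi_n>0$ on $K_n$. The Borel map $\sigma$ is equivariant, because the fibre maps are increasing bijections.

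We claim that, for every nonempty open $\widehat U\subset L$ and all large $n$,
$$\text{some cell }U\in\mathcal P_n\text{ satisfies }\ \sigma(K_n\cap U)\subset\widehat U.\tag{2}$$
Choose $x$ with $\sigma(x)\in\widehat U$, and let $U$ be the cell containing $x$. Points of $\sigma(K_n\cap U)$ have first coordinate within $1/n$ of $x$ and second coordinate $\varphi_n(x)$. Since $\varphi_n(x)\to\varphi(x)$, this proves (2).

*Part 1.* Given finitely many nonempty open subsets of $L$, apply (2) to all of them with one large $n$. Then (K1) gives $k$-transitivity and (K3) gives dense periodic points. By (K2),
$$H(\widehat U_1,\dots,\widehat U_k)\supset H(K_n\cap U_1,\dots,K_n\cap U_k)=H(U_1,\dots,U_k),$$
which gives $k$-mixing.

*Part 2.* By (K4) and (2), the orbit of $\sigma(z_j)$ is dense. The orbit of $z_j$ meets some $K_n$, so fibrewise bijectivity gives $\varphi(z_j)>0$.

Now suppose that the system is minimal. Let $\varphi(x)>0$ and $z\in X$. Choose $g_n$ so that $g_nx$ lies in the cell of $\mathcal P_n$ containing $z$ and $(g_nx,x)\in E_{m_{\mathcal P_n}}$. The map $\delta B_n(g_nx,x)$ is multiplication by $\varphi_n(z)/\varphi_n(x)$. Evaluating (iii) at $\varphi(x)$ gives
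$$\Big|\varphi(g_nx)-\varphi_n(z)\,\frac{\varphi(x)}{\varphi_n(x)}\Big|\le2^{1-n}.$$
Since $\varphi(x)/\varphi_n(x)\to1$, we get $g_n\sigma(x)=\sigma(g_nx)\to\sigma(z)$. The points $\sigma(z)$ are dense in $L$, so $\sigma(x)$ has a dense orbit.

*Part 3.* By (K5), $\mu_j(K_n)\to1$, so $\varphi>0$ almost everywhere. The measure $\sigma_*\mu_j$ is invariant because $\sigma$ is equivariant. If $\mu_j$ has full support, then (2) and (K5) give $\sigma_*\mu_j(\widehat U)\ge\mu_j(K_n\cap U)>0$ for large $n$. ∎

## 6. Dynamics on the Fraïssé fence, and applications

### Proof of Theorem D

Take any lift given by Theorem 5 with the Fraïssé type. For the topological assertions we use the observation behind [CDV, Theorem 3.3].

A nonempty open set $\widehat U\subset F$ contains a whole fibre. This follows from the definition of a Fraïssé fence, applied with $J$ a point. So $U=X\setminus\pi(F\setminus\widehat U)$ is a nonempty open set with $\pi^{-1}U\subset\widehat U$. Thus, whenever $gx\in U$, every point over $x$ is sent by $g$ into $\widehat U$. This transfers minimality, $k$-transitivity and $k$-mixing. Density of periodic points transfers because points over periodic points are periodic.

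Now suppose that the points with infinite orbit are dense. Each set $\{x:|Gx|\le m\}$ is closed, so these points form a comeager set.

The class of such a point $x$ is null for every invariant measure $\mu$. For a group action, this holds because the points of the countably infinite orbit all have the same mass. For a map, the points $h^jx$ are distinct and their masses are nondecreasing in $j$. Hence these masses vanish, and so do the measures of all the sets $h^{-i}\{h^jx\}$.

We may therefore apply Theorem 5(iv) with $\mathcal M$ the set of all invariant measures. The set $Z=\{x:F_x\text{ is a point}\}$ is Borel and $E$-saturated, and it has full measure for every $\mu\in\mathcal M$. The restriction $\pi:\pi^{-1}Z\to Z$ is an equivariant homeomorphism. Every invariant measure on $F$ projects into $\mathcal M$, so it is carried by $\pi^{-1}Z$.

Thus $\pi$ is an isomorphism for each invariant measure. Moreover, $\pi_*$ is a continuous affine bijection between compact sets, and hence a homeomorphism. ∎

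### Proof of Corollary E

We use three known theorems.

- Every countably infinite group has a free minimal action on $X$; see [El].
- Every nonempty metrizable Choquet simplex is the simplex of invariant measures of a minimal homeomorphism of $X$ [Do].
- Every ergodic automorphism of a nonatomic standard probability space has a minimal, uniquely ergodic, topologically mixing model. This is Lehrer's strengthening [Le] of the Jewett–Krieger theorem.

The model in the third theorem may be taken on $X$, by the following standard argument. Given a compact metric model, choose a countable base of open sets with null boundaries. Consider the invariant Boolean algebra that they generate, modulo null sets. A set in this algebra is non-null exactly when it has interior. So the algebra is countable and atomless, and its Stone space is a Cantor set carrying an isomorphic, minimal, mixing model. Ergodic averages of indicators of sets with null boundary converge uniformly, so the new model is also uniquely ergodic.

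Parts 1–3 now follow from Theorem D, since a lift of a free action is free.

For part 4, let $(X,h,\mu)$ be such a model. Apply Theorem C with $G=\mathbb N$ and $\mu_1=\mu$. The lift is a mixing homeomorphism of $L$ that preserves $X\times\{0\}$. It induces a mixing homeomorphism $\widehat h$ of the Lelek fan. The endpoints of the fan are the points $\sigma(x)$ with $\varphi(x)>0$, and all of them have dense forward orbits.

Since $\varphi>0$ almost everywhere, the image $\nu$ of $\sigma_*\mu$ on the fan gives a system isomorphic to $(X,h,\mu)$. The measure $\nu$ has full support. By the variational principle, unique ergodicity and the entropy computation in Section 4,
$$\operatorname{ent}_\mu(h)=\operatorname{ent}_\nu(\widehat h)\le\operatorname{ent}(\widehat h)\le\operatorname{ent}(h)=\operatorname{ent}_\mu(h).$$
So $\nu$ has maximal entropy. Irrational rotations and Bernoulli shifts supply every entropy in $[0,\infty]$. ∎
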